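\documentclass[11pt,a4paper]{article}
\usepackage[left=2.0cm,top=2.45cm,bottom=2.45cm,right=2.0cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dint}{\textup{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DKR}{\Delta_{\mathrm{KR}}}
\newcommand{\DKol}{\Delta_{\mathrm{Kol}}}
\def\EE{\mathbb{E}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}

\begin{document}

\title{\bfseries Exact rates of convergence for longest edges\\ in empty region graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider an empty region graph on a stationary Poisson process of intensity $t$ in $\RR^d$. Sambale, Schulte, and Th\"ale proved a Poisson limit theorem for its long edges and a Gumbel limit theorem for its longest edge, with error bounds of order $\log^{-(d-2)}(t)$ for $d\ge3$ and $\log^{-1/2}(t)$ for $d=2$. We improve these bounds to $\log^{-(d-1)}(t)$ for all $d\ge2$, which is optimal for the class as a whole. For every graph in their main theorems we then determine the exact order of the Kantorovich--Rubinstein and the Kolmogorov distance in terms of one geometric integral. The order is $\log^{-d}(t)$ for the Gabriel graph and for beta-skeleton graphs with $\beta<2$. It is $\log^{-2d}(t)$ for the relative neighbourhood graph, for beta-skeleton graphs with $\beta>2$, and for Pacman graphs with angle less than $\pi$. In these cases we also find the asymptotic constants for both distances. For the remaining Pacman graphs, the truncated slab graph, and the strong nearest neighbour graph, the error decays like a power of $t$, whose exponent solves a volume minimisation problem.
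\end{abstract}

\section{Introduction and main results}

\subsection{Introductory notes}

In an empty region graph, two points are joined when a region determined by them is free of further points, see \cite{CCL}. If the points are random, a long edge requires a large hole in the sample. As for the minimal spanning tree \cite{Penrose}, one therefore expects the long edges to be asymptotically Poisson and the longest one to have Gumbel fluctuations. In a planar disc, the longest edge of the Gabriel graph was studied by Wan and Yi \cite{WanYi}, and that of the relative neighbourhood graph by Yi, Wan, Wang, and Su \cite{YWWS}.

Sambale, Schulte, and Th\"ale \cite{SST} recently proved such limit theorems for a large class of empty region graphs on a Poisson process of intensity $t$ in $\RR^d$. Their error bounds have order $\log^{-(d-2)}(t)$ for $d\ge3$ and $\log^{-1/2}(t)$ for $d=2$. To our knowledge these are the best bounds available, and no lower bounds are known.

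The present paper determines the true rates. The error is caused by two long edges that use essentially the same hole. Two such edges can coexist only if neither has a vertex in the region of the other, apart from a common one. How restrictive this is depends on the curvature of the region at the ends of the edge. As a result, the rate differs from graph to graph, although the limit does not.

Our probabilistic tool is Stein's method for Poisson process approximation under local dependence \cite{BarbourBrown,ChenXia}, which was adapted to the Kantorovich--Rubinstein distance in \cite{DST,BSY}. The use of Stein's method for lower bounds and asymptotic expansions goes back to Barbour and Hall \cite{BarbourHall} and Barbour \cite{Barbour}. The main work here is geometric. We have to compare clusters of three long edges with clusters of two, and to evaluate the contribution of the latter.

\subsection{Empty region graphs}

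Throughout, $d\ge2$. We write $\vol$ for Lebesgue measure, $B^d(x,r)$ for a closed ball, $\SS^{d-1}$ for the unit sphere, $\kappa_d$ for the volume of the unit ball, and $e_1,\dots,e_d$ for the standard basis. A \emph{pair} is a set $f=\{x,y\}$ of two distinct points of $\RR^d$, its \emph{vertices}. It has midpoint $m_f:=(x+y)/2$ and length $|f|:=\|x-y\|$. Its direction $\mathrm{span}\{x-y\}$ belongs to the space $\LL^d$ of lines through the origin, which carries the rotation-invariant probability measure $\nu$.

Each pair $f$ is assigned a compact region $S_f$ of volume $\gamma|f|^d$, where $\gamma>0$. Let $\eta_t$ be a stationary Poisson process of intensity $t\ge2$. A pair $f$ of its points is an \emph{edge} if $S_f\setminus f$ contains no point of $\eta_t$. We mainly consider two classes of regions, both generated by a compact set $K$ of volume $\gamma$.
\begin{itemize}
\item[(S1)] $S_f=m_f+|f|K$.
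\item[(S2)] $S_f=m_f+|f|\varrho K$, where $\varrho$ is any rotation taking $\mathrm{span}\{e_1\}$ to the direction of $f$, and $K$ is invariant under all orthogonal maps preserving $\mathrm{span}\{e_1\}$.
\end{itemize}
The following examples comprise all graphs in \cite[Examples 1.1--1.8]{SST}. The first three are of class (S2), and we put $x:=-e_1/2$ and $y:=e_1/2$ in them.

\begin{example}[Beta-skeleton graphs]\label{ex:first}
For $\beta\ge1$ let $K:=B^d(x+\frac\beta2e_1,\frac\beta2)\cap B^d(y-\frac\beta2e_1,\frac\beta2)$. The choice $\beta=1$ gives the \emph{Gabriel graph}, and $\beta=2$ gives the \emph{relative neighbourhood graph}.
\end{example}

\begin{example}[Pacman graphs]
For $\theta\in(0,2\pi]$ let $K$ be the convex hull of the sector
\[
\{z\in B^d(x,1):\langle z-x,e_1\rangle\ge\cos(\theta/2)\|z-x\|\}
\]
and its mirror image in $e_1^\perp$. The choice $\theta=2\pi$ gives the \emph{Mastercard graph}.
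\end{example}

\begin{example}[Strong nearest neighbour graph and truncated slab graph]
These graphs correspond to $K:=B^d(x,1)\cup B^d(y,1)$ and $K:=\{z\in B^d(x,2)\cap B^d(y,2):|\langle z,e_1\rangle|\le1/2\}$, respectively.
\end{example}

\begin{example}[Generalised Gabriel graphs]\label{ex:last}
These are the graphs of class (S1) for which $K$ has interior points and is star-shaped with respect to the origin.
\end{example}

\subsection{Main results}

Put $\tau:=\log(\kappa_d/(2\gamma))$ and call $\gamma t|f|^d-\log(t)-\tau$ the \emph{mark} of $f$. A pair is identified with the triple formed by its midpoint, mark, and direction. The edges then form a point process $\xi_t$ on $\RR^d\times\RR\times\LL^d$. Let $\zeta$ be a Poisson process on this space with intensity measure $\vol\otimes\mu\otimes\nu$, where $\mu(\dint s)=e^{-s}\,\dint s$.

A function of finite point configurations is \emph{$1$-Lipschitz} if it changes by at most $1$ when one point is added, removed, or moved. This is the Lipschitz property for the metric $\sup_B|\omega(B)-\omega'(B)|$ used in \cite{SST}. The Kantorovich--Rubinstein distance $\mathrm d_{\mathrm{KR}}(\xi,\xi')$ is the supremum of $|\EE h(\xi)-\EE h(\xi')|$ over all measurable $1$-Lipschitz functions $h$.

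Fix $b\in\RR$ and a Borel set $W$ with $0<\vol(W)<\infty$, and put $\Lambda_s:=\vol(W)e^{-s}$. Let $T_t$ be the mark of the longest edge with midpoint in $W$, with $T_t:=-\infty$ if there is none. We study
\[
\DKR(t):=\mathrm d_{\mathrm{KR}}\big(\xi_t|_{W\times[b,\infty)\times\LL^d},\zeta|_{W\times[b,\infty)\times\LL^d}\big),\qquad
\DKol(t):=\sup_{s\in\RR}\big|\PP(T_t\le s)-e^{-\Lambda_s}\big|.
\]
The letters $c$ and $C$ denote positive constants that may depend on $d$, $W$, $b$, and the regions, and may change from line to line. We write $\asymp$ if the ratio of two quantities eventually lies between two such constants, and $\sim$ if it tends to $1$.

Our first result improves \cite[Theorems 1.9 and 1.10]{SST} in every dimension $d\ge2$. It also holds under the abstract assumptions of that paper, see Theorem \ref{thm:absUpper}.

\begin{theorem}\label{th:upper}
For all regions of class (S1) or (S2) and all $t\ge2$,
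\[
\DKR(t)+\DKol(t)\le C\log^{-(d-1)}(t).
\]
\end{theorem}

To describe the exact order, put $V(f,g):=\vol(S_g\setminus S_f)$. Two pairs $f,g$ are \emph{compatible} if $(g\setminus f)\cap S_f=\varnothing$ and $(f\setminus g)\cap S_g=\varnothing$. We call $g$ a \emph{companion} of $f$ if, in addition, $|g|>|f|$ and $V(f,g)<\gamma|f|^d$. For $\lambda>0$ let $w_\lambda(f,g):=e^{-\lambda V(f,g)}$ if $g$ is a companion of $f$, and $w_\lambda(f,g):=0$ otherwise. With $f_L:=L\cap\frac12\SS^{d-1}$, define
\begin{equation}\label{eq:theta}
\vartheta(\lambda):=\int_{\LL^d}\bigg(\lambda\sum_{x\in f_L}\int_{\RR^d}w_\lambda(f_L,\{x,v\})\,\dint v+\frac{\lambda^2}2\int_{\RR^d}\int_{\RR^d}w_\lambda(f_L,\{u,v\})\,\dint u\,\dint v\bigg)\nu(\dint L).
\end{equation}
This is the mean number of edges of $\eta_\lambda$ that are companions of a typical edge of length one. Inserting a test function of $(f,g)$ next to $w_\lambda$ defines a measure $Q_\lambda$ of total mass $\vartheta(\lambda)$. Its null sets do not depend on $\lambda$, and we put
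\[
\vartheta_t:=\vartheta\big(\gamma^{-1}\log(t)\big),\qquad a:=\gamma^{-1}\operatorname*{ess\,inf}_{Q_1}V.
\]

\begin{theorem}\label{th:order}
For every graph in Examples \ref{ex:first}--\ref{ex:last} we have $a\in[0,1)$ and, as $t\to\infty$,
\[
\DKR(t)\asymp\DKol(t)\asymp\vartheta_t=t^{-a+o(1)}.
\]
\end{theorem}

The next theorem evaluates $\vartheta_t$. Part (a) shows that Theorem \ref{th:upper} cannot be improved.

\begin{theorem}\label{th:rates}
The following statements hold as $t\to\infty$.
\begin{itemize}
\item[(a)] Consider a generalised Gabriel graph for which $K$ has finite perimeter (for instance, $K$ is convex) and $\frac12\SS^{d-1}\not\subset K\cup(-K)$. Then $\vartheta_t\asymp\log^{-(d-1)}(t)$.
\item[(b)] For the beta-skeleton graph with $1\le\beta<2$,
\[
\vartheta_t\sim\Big(\frac2\beta-1\Big)(d-1)\,d!\,\kappa_{d-1}\,\gamma^d\Big(\frac2{\gamma'}\Big)^{d+1}\log^{-d}(t),
\]
where $\gamma'$ is the $(d-1)$-dimensional volume of $K\cap e_2^\perp$.
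\item[(c)] For the beta-skeleton graph with $\beta\ge2$ and the Pacman graph with $\theta<\pi$, we have $\vartheta_t\sim I_2\gamma^{2d}\log^{-2d}(t)$, where $I_2\in(0,\infty)$ is the integral \eqref{eq:I2}.
\item[(d)] We have $a>0$ for the strong nearest neighbour graph, the truncated slab graph, and the Pacman graph with $\theta\ge\pi$. The same holds for a generalised Gabriel graph if $\frac12\SS^{d-1}$ lies in the interior of $K$ or if $K=[-\frac12,\frac12]^d$.
\end{itemize}
\end{theorem}

When the rate is logarithmic, we can also identify the leading term of the error.

\begin{theorem}\label{th:const}
In cases (a)--(c) of Theorem \ref{th:rates}, uniformly in $s\in\RR$,
\begin{equation}\label{eq:expansion}
\PP(T_t\le s)=e^{-\Lambda_s}(1+\Lambda_s\vartheta_t)+o(\vartheta_t),\qquad\text{and hence}\qquad\DKol(t)\sim\vartheta_t/e.
\end{equation}
In cases (b) and (c), with $\Lambda:=\Lambda_b$,
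\begin{equation}\label{eq:KRconst}
\DKR(t)\sim\Lambda\bigg(1+\frac{e^{-\Lambda}\Lambda^{\lfloor\Lambda\rfloor}}{\lfloor\Lambda\rfloor!}\bigg)\vartheta_t.
\end{equation}
\end{theorem}

In the plane, for example, the Gabriel graph and the relative neighbourhood graph satisfy
\[
\DKol(t)\sim\frac{2\pi^2}{e\log^2(t)}\qquad\text{and}\qquad\DKol(t)\sim\frac{(8\pi/3-2\sqrt3)^4}{e\log^4(t)},
\]
respectively. For the strong nearest neighbour graph, Proposition \ref{prop:SNN} gives the exponent $a$ in every dimension. In the plane it equals $(2\pi+6\sqrt3)/(8\pi+3\sqrt3)\approx0.55$. We do not compute $a$ in closed form for the other graphs in (d). For generalised Gabriel graphs outside (a) and (d), the order is given by \eqref{eq:theta}, but we do not evaluate this integral.

Section \ref{sec:Stein} provides upper and lower bounds and an expansion for Poisson process approximation. Section \ref{sec:abstract} applies them to general empty region graphs, and Section \ref{sec:examples} treats the examples.

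\section{Poisson process and Poisson approximation}\label{sec:Stein}

Let $\xi$ be a simple point process on $\RR^d\times\RR\times\LL^d$ whose number of points $N:=|\xi|$ has a finite third moment. Denote its intensity measure by $\mathbf M$ and suppose that $\Lambda:=\EE N>0$. Fix $r>0$. For a point $f$ with first coordinate $m_f$, let $\xi^f$ and $\hat\xi^f$ consist of the points $g\in\xi$ with $\|m_g-m_f\|>r$ and $\|m_g-m_f\|>2r$, respectively. For $f\in\xi$ put $n_f:=N-1-|\xi^f|$ and $\hat n_f:=N-1-|\hat\xi^f|$. Define
\[
X:=\sum_{f\in\xi}n_f,\qquad Y:=\sum_{f\in\xi}n_f(\hat n_f-1),\qquad\sigma:=\sup_{z\in\RR^d}\mathbf M(\{f:\|m_f-z\|\le2r\}).
\]
Thus $X$ counts the \emph{close couples} of $\xi$, that is, the ordered couples $(f,g)$ with $f\ne g$ and $\|m_f-m_g\|\le r$. Let $\mathbf L$ be their intensity measure. We assume local dependence in the form
\begin{equation}\label{eq:LD}
\EE\sum_{f\in\xi}F(f,\xi^f)=\int\EE F(f,\xi^f)\,\mathbf M(\dint f),\qquad
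\EE\sum_{(f,g)\text{ close}}F(f,g,\hat\xi^f)=\int\EE F(f,g,\hat\xi^f)\,\mathbf L(\dint(f,g))
\end{equation}
for all bounded measurable $F$. Finally, write $D_fh(\omega):=h(\omega+\delta_f)-h(\omega)$. Part (a) of the next theorem is a standard bound of the type found in \cite{BarbourBrown,ChenXia,BSY}.

\begin{theorem}\label{thm:Stein}
Assume \eqref{eq:LD} and let $\Pi$ be a Poisson process with intensity measure $\mathbf M$.
\begin{itemize}
\item[(a)] $|\PP(N=0)-e^{-\Lambda}|\le\mathrm d_{\mathrm{KR}}(\xi,\Pi)\le\EE X+\Lambda\sigma$.
\item[(b)] $|\PP(N=0)-e^{-\Lambda}|\le\Lambda^{-2}(2+\EE X+2\Lambda\sigma)\,\EE X+\sigma$.
\item[(c)] If $\EE X>0$, then $\PP(N=0)-e^{-\Lambda}\ge e^{-\Lambda}(2+\Lambda+\EE Y/\EE X)^{-2}\,\EE X-\sigma$.
\item[(d)] For every $1$-Lipschitz function $h$,
\[
\Big|\EE h(\xi)-\EE h(\Pi)-\frac12\int\EE D_fD_gh(\Pi)\,\mathbf L(\dint(f,g))\Big|\le2\EE Y+\Lambda\sigma+2(\EE X+\Lambda\sigma+\sigma)\,\EE X.
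\]
\end{itemize}
\end{theorem}

\begin{proof}
For $u\in[0,1]$ let $\omega_u$ arise from a configuration $\omega$ by keeping each point independently with probability $u$ and adding an independent Poisson process with intensity measure $(1-u)\mathbf M$. For a $1$-Lipschitz function $h$ put $H_f(\omega):=\int_0^1\EE(D_fh)(\omega_u)\,\dint u$. Differentiating $\EE h(\xi_u)$ and integrating over $[0,1]$ gives the Stein identity
\[
\EE h(\xi)-\EE h(\Pi)=\EE\sum_{f\in\xi}H_f(\xi-\delta_f)-\int\EE H_f(\xi)\,\mathbf M(\dint f).
\]
Moreover,
\begin{equation}\label{eq:DH}
D_gH_f(\omega)=\int_0^1u\,\EE(D_fD_gh)(\omega_u)\,\dint u,
\end{equation}
so that $\|DH\|:=\sup_{f,g,\omega}|D_gH_f(\omega)|\le1$. Replace $\xi$ by $\xi^f$ in the integral of the Stein identity and use \eqref{eq:LD}. This yields
\begin{equation}\label{eq:basic}
\Big|\EE h(\xi)-\EE h(\Pi)-\EE\sum_{f\in\xi}A_f\Big|\le\|DH\|\Lambda\sigma,\qquad A_f:=H_f(\xi-\delta_f)-H_f(\xi^f).
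\end{equation}
Since $|A_f|\le n_f$ and $h_0(\omega):=\one\{|\omega|=0\}$ is $1$-Lipschitz, (a) follows.

For $h=h_0$ we have $H_f(\omega)=-\psi(|\omega|)$ with $\psi(j):=\int_0^1u^je^{-\Lambda u}\,\dint u$. Hence $A_f=\psi(N-1-n_f)-\psi(N-1)$, and
\[
\frac{e^{-\Lambda}}{(j+1)(j+2)}\le\psi(j)-\psi(j+1)\le\begin{cases}\Lambda^{-1},&j\ge0,\\ \Lambda^{-2},&j\ge1.\end{cases}
\]
In particular, the error in \eqref{eq:basic} is at most $\sigma$, and $A_f\le n_f/\Lambda$. Consequently,
\[
\PP(|\hat\xi^f|=0)\le\PP(N=0)+\sigma\le(1+\EE X+2\Lambda\sigma)/\Lambda.
\]
Now (b) follows from $0\le A_f\le n_f(\Lambda^{-1}\one\{|\hat\xi^f|=0\}+\Lambda^{-2})$ and \eqref{eq:LD}.

In the other direction, $\sum_fA_f\ge e^{-\Lambda}XN^{-2}$, where $0/0:=0$. Writing $N=2+(\hat n_f-1)+|\hat\xi^f|$, we get $\EE[XN]\le(2+\Lambda)\EE X+\EE Y$ from \eqref{eq:LD}. Jensen's inequality under the probability measure with density $X/\EE X$ gives $\EE[XN^{-2}]\ge(\EE[XN]/\EE X)^{-2}\EE X$, which proves (c).

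For (d), compare $A_f$ with the sum of $D_gH_f(\hat\xi^f)$ over all $g\in\xi$ for which $(f,g)$ is close. Both are at most $n_f$ in absolute value, and they agree if $\hat n_f\le1$. Exchanging them in \eqref{eq:basic} thus costs at most $2\EE Y$. By \eqref{eq:LD}, the new term equals $\int\EE D_gH_f(\hat\xi^f)\,\dint\mathbf L$. The function $D_gH_f$ is $2$-Lipschitz, and $\mathrm d_{\mathrm{KR}}(\hat\xi^f,\Pi)\le\EE X+\Lambda\sigma+\sigma$ by (a). Finally, $\Pi_u$ has the law of $\Pi$, so \eqref{eq:DH} gives $\EE D_gH_f(\Pi)=\frac12\EE D_fD_gh(\Pi)$.
\end{proof}

\section{Longest edges in general empty region graphs}\label{sec:abstract}

\subsection{Results}

The assumptions of the first theorem are those of \cite[Theorems 3.1 and 3.2]{SST}.

\begin{theorem}\label{thm:absUpper}
Let $f\mapsto S_f$ be measurable, and suppose that there are $\gamma,c_0>0$ and $\alpha>1/2$ such that
\begin{itemize}
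\item[(i)] $\vol(S_f)=\gamma|f|^d$,
\item[(ii)] $S_f\subset B^d(m_f,\alpha|f|)$,
\item[(iii)] $V(f,g)\ge c_0\|m_f-m_g\|\,|g|^{d-1}$ whenever $|g|\ge|f|$ and $S_f\cap S_g\ne\varnothing$.
\end{itemize}
Then $\DKR(t)+\DKol(t)\le C\log^{-(d-1)}(t)$ for all $t\ge2$.
\end{theorem}

\begin{theorem}\label{thm:absOrder}
Let the regions be of class (S1) or (S2), and assume one of the following conditions:
\begin{itemize}
\item[(H1)] $\vartheta(\lambda)\ge\lambda^{-A_0}$ for some $A_0$ and all large $\lambda$,
\item[(H2)] $a>0$,
\item[(H3)] the class is (S1) and $K$ is star-shaped with respect to the origin.
\end{itemize}
Then the conclusion of Theorem \ref{th:order} holds. Under (H1) we also have \eqref{eq:expansion}. If (H1) holds, the class is (S2), and
\begin{equation}\label{eq:conc}
\lambda(|g|-1)\to0\quad\text{in probability under }Q_\lambda/\vartheta(\lambda)\text{ as }\lambda\to\infty,
\end{equation}
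then \eqref{eq:KRconst} holds as well.
\end{theorem}

\subsection{Preparatory estimates}

For the examples, the first lemma was proved in \cite[Section 4]{SST}. A comparison of centroids shows that no regularity of $K$ is needed.

\begin{lemma}\label{lem:centroid}
Regions of class (S1) or (S2) satisfy (i)--(iii).
\end{lemma}

\begin{proof}
Only (iii) requires an argument, and by scaling we may take $|f|\le|g|=1$. The centroid of $S_f$ is $z_f=m_f+|f|z_K$, where $z_K$ is the centroid of $K$. Note that $z_K=0$ in class (S2). If the two regions meet, both lie in $B^d(z_f,4\alpha)$. Hence
\[
\gamma\|z_g-z_f\|=\Big\|\int(z-z_f)(\one_{S_g}(z)-\one_{S_f}(z))\,\dint z\Big\|\le4\alpha\,\vol(S_f\triangle S_g)\le8\alpha V(f,g).
\]
Since also $\gamma(1-|f|)\le V(f,g)$, we obtain $\gamma\|m_g-m_f\|\le(8\alpha+\|z_K\|)V(f,g)$.
\end{proof}

From now on we assume (i)--(iii) and put $R:=4\alpha$. A pair $f$ is called \emph{long} if $1\le|f|\le2$. By (i) we have $V(f,g)\ge\gamma(|g|^d-|f|^d)$, and $V(f,g)=\gamma|g|^d$ if the regions are disjoint. Together with (iii), this shows that
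\begin{equation}\label{eq:Vlower}
V(f,g)\ge c\,(\|m_f-m_g\|+|g|-|f|)\qquad\text{for long }f,g\text{ with }|f|\le|g|\text{ and }\|m_f-m_g\|\le6R.
\end{equation}
Any companion $g$ of $f$ satisfies $|g|^d<2|f|^d$ and $S_f\cap S_g\ne\varnothing$. So \eqref{eq:Vlower} applies to all couples occurring in \eqref{eq:theta}.

We shall repeatedly use the multivariate Mecke formula \cite[Theorem 4.4]{LP} in the following way. Consider tuples $(f_1,\dots,f_n)$ of edges of $\eta_\lambda$ with a prescribed pattern of common vertices and with $j$ distinct vertices. Up to a combinatorial factor, their mean number is the integral over these vertices of
\begin{equation}\label{eq:Mecke}
\lambda^j\,\one\{f_1,\dots,f_n\text{ are pairwise compatible}\}\exp\big(-\lambda\vol(S_{f_1}\cup\dots\cup S_{f_n})\big).
\end{equation}
In particular, given a long edge $f$, the mean number of long edges $g$ with $|g|>|f|$ and $\|m_f-m_g\|\le R$ is, by \eqref{eq:Vlower}, at most
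\begin{equation}\label{eq:universal}
2\lambda\int_{\RR^d}e^{-c\lambda\|z\|/2}\,\dint z+C\lambda^2\int_{\RR^d}\int_0^\infty e^{-c\lambda(\|z\|+\ell)}\,\dint\ell\,\dint z\le C\lambda^{-(d-1)}.
\end{equation}
The first term accounts for the edges sharing a vertex with $f$. In the second, $z=m_g-m_f$ and $\ell=|g|-|f|$. The same computation gives $\vartheta(\lambda)\le C\lambda^{-(d-1)}$.

In classes (S1) and (S2) the regions commute with translations and dilations. The map $f\mapsto\one_{S_f}\in L^1(\RR^d)$ is then continuous, because the affine group acts continuously on $L^1(\RR^d)$.

\begin{lemma}\label{lem:theta}
Let the regions be of class (S1) or (S2). Then $a\in[0,1)$ and $\vartheta(\lambda)=e^{-(a\gamma+o(1))\lambda}$. For $\lambda\le\lambda'$,
\begin{equation}\label{eq:thetareg}
e^{-\gamma(\lambda'-\lambda)}\vartheta(\lambda)\le\vartheta(\lambda')\le(\lambda'/\lambda)^2\vartheta(\lambda).
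\end{equation}
Under (H1), the total variation of $Q_{\lambda'}-Q_\lambda$ is $o(\vartheta(\lambda))$, uniformly for $|\lambda'-\lambda|\le\lambda^{1/4}$.
\end{lemma}

\begin{proof}
We have $Q_\lambda=e^{-\lambda V}(\lambda Q^{(1)}+\lambda^2Q^{(2)})$ with fixed finite measures $Q^{(1)},Q^{(2)}$ concentrated on $\{V<\gamma\}$. This gives \eqref{eq:thetareg}. Under (H1), the set $\{V>\lambda^{-1/2}\}$ has mass $o(\vartheta(\lambda))$ for both $Q_\lambda$ and $Q_{\lambda'}$, and on its complement $\dint Q_{\lambda'}/\dint Q_\lambda\to1$ uniformly. The assertions involving $a$ follow once we know that $Q^{(2)}\ne0$.

Choose a unit vector $n$ and a pair $f=f_L\subset n^\perp$ such that $n^\perp$ halves the volume of $S_f$. This is possible by continuity in class (S1) and by symmetry in class (S2). Let $S_f^*$ be the support of Lebesgue measure restricted to $S_f$, and let $h_\pm>0$ be the maximum of $\pm\langle\cdot,n\rangle$ on $S^*_f$. The integral of $\vol(S_f\cap(S_f+z))$ over the half-space $\langle z,n\rangle>\max\{h_+,h_-\}$ is positive, since $h_++h_->\max\{h_+,h_-\}$. Take $z$ in this half-space for which the integrand is positive.

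For all $(f',g')$ near $(f,f+z)$ we then have $V(f',g')<\gamma$, $g'\cap S^*_{f'}=\varnothing$, and $f'\cap S^*_{g'}=\varnothing$. As the regions differ from their starred versions by null sets, $f'$ and $g'$ are compatible for almost every position of $m_{g'}$. Restricting to $|g'|>|f'|=1$ shows that $Q^{(2)}\ne0$.
\end{proof}

We next set up the application of Theorem \ref{thm:Stein}. Let $t$ be large, define $s_t$ by $\Lambda_{s_t}=\log(t)$, and put, for $s\ge s_t$,
\[
\lambda_s:=\frac{\log(t)+\tau+s}{\gamma},\qquad r_s:=(\lambda_s/t)^{1/d},\qquad\varepsilon_t:=\frac{\log^3(t)}t.
\]
An edge with mark $s$ has length $r_s$, and $r_s^{-1}\eta_t$ has intensity $\lambda_s\ge c\log(t)$. By \cite[Lemma 3.3]{SST}, the intensity measure of $\xi_t$ equals $\vol\otimes\mu\otimes\nu$ on the set of marks above $-\log(t)-\tau$.

Let $\xi_{t,s}$ consist of the edges with midpoint in $W$ and length in $[r_s,2r_s]$. We apply Theorem \ref{thm:Stein} to $\xi_{t,s}$ with $r=Rr_s$ and write $X_s$ and $Y_s$ for the associated counts. Whether a pair $f$ belongs to $\xi_{t,s}$ is determined by the points of $\eta_t$ in $B^d(m_f,r/2)$. The Mecke formula and the independence property of $\eta_t$ therefore give \eqref{eq:LD}. Moreover,
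\begin{equation}\label{eq:rs}
r_s^de^{-s}=e^{\tau}\lambda_se^{-\gamma\lambda_s},
\end{equation}
whence $(1+\Lambda_s)\sigma\le C\varepsilon_t$. The mean number of edges longer than $2r_s$ with midpoint in $W$ is $\Lambda_se^{-(2^d-1)\gamma\lambda_s}\le C\varepsilon_t$, and the same holds for the corresponding points of $\zeta$. Thus the truncation at $2r_s$ changes all distances and probabilities below by $O(\varepsilon_t)$, uniformly in $s\ge s_t$. In classes (S1) and (S2), Lemma \ref{lem:theta} gives $\varepsilon_t=o(\vartheta_t)$.

Finally, let $Z$ be the number of long edges of $\eta_\lambda$ with midpoint in $B^d(0,3R)$. We write $(Z)_j$ for the falling factorial and put $\chi(\lambda):=\lambda e^{-\gamma\lambda}\vartheta(\lambda)$.

\begin{lemma}\label{lem:pairs}
For $s\ge s_t$ we have $\EE X_s\le C\Lambda_s\log^{-(d-1)}(t)$. In classes (S1) and (S2), moreover,
\[
\EE X_s\le(2+o(1))\Lambda_s\vartheta(\lambda_s)\quad\text{uniformly in }s\ge s_t,\qquad\EE(Z)_2\le C\chi(\lambda)\quad\text{for large }\lambda.
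\]
Locally uniformly in $s$, we then have $\EE X_s\asymp\vartheta_t$, and $\EE X_s\sim2\Lambda_s\vartheta_t$ under (H1).
\end{lemma}

\begin{proof}
Distinct edges have distinct lengths almost surely, so $X_s$ is twice the number of close couples with $|f|<|g|$. The first bound thus follows from \eqref{eq:universal}.

Now consider classes (S1) and (S2). If $g$ is not a companion of $f$, then $V(f,g)\ge\gamma|f|^d$. By \eqref{eq:Mecke} and Lemma \ref{lem:theta}, such couples contribute at most $C\Lambda_s\lambda_s^2e^{-\gamma\lambda_s}=o(\Lambda_s\vartheta(\lambda_s))$. By \eqref{eq:Mecke} and scaling, the couples of edges of $\eta_t$ in which the second is a companion of the first have as intensity measure the image of
\begin{equation}\label{eq:pairformula}
Q_{\lambda_u}(\dint(f,g))\,e^{-u}\,\dint u\,\dint z\qquad\text{under}\qquad(z,u,f,g)\mapsto(z+r_uf,z+r_ug).
\end{equation}
Integration over $z\in W$ and $u\ge s$ gives the upper bound on $\EE X_s$, by \eqref{eq:thetareg}. The argument is uniform in the window and works equally with $6R$ in place of $R$. Taking the window $B^d(0,3Rr_s)$ and using \eqref{eq:rs}, we get the bound on $\EE(Z)_2$.

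Let $s$ range over a compact set and fix $A>0$. For $u\in[s,s+A]$ and large $t$, both edges in \eqref{eq:pairformula} have length at most $2^{1/d}r_u\le2r_s$, and their regions meet. So they form a close couple of $\xi_{t,s}$ as soon as both midpoints lie in $W$. Since $\vol(W\cap(W+z))\to\vol(W)$ as $z\to0$,
\[
\EE X_s\ge(2-o(1))\vol(W)\int_s^{s+A}e^{-u}\vartheta(\lambda_u)\,\dint u.
\]
The remaining claims follow from Lemma \ref{lem:theta}, where under (H1) we let $A\to\infty$.
\end{proof}

The lower bound in Theorem \ref{thm:Stein} also requires an estimate for triples. For irregular sets $K$ it rests on the following observation.

\begin{lemma}\label{lem:three}
Let $K$ be compact, and let $m_1,m_2,m_3\in\RR^d$ form a set of diameter $\ell>0$. After relabelling,
\[
\vol\Big((m_3+K)\setminus\big((m_1+K)\cup(m_2+K)\big)\Big)\ge\frac{\vol(K)\,\ell^2}{(\ell+2\,\mathrm{diam}(K))^2}.
\]
\end{lemma}

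\begin{proof}
Project the points onto the line through two of them at distance $\ell$. One of the two extreme projections is at distance at least $\ell/2$ from both others. So, after relabelling, there is a unit vector $n$ such that $v_i:=m_3-m_i$ satisfies $\langle v_i,n\rangle\ge\ell/2$ for $i=1,2$. The set in question is a translate of $E:=\{z\in K:z+v_1\notin K,\ z+v_2\notin K\}$. Starting from any point of $K$, take steps $v_1$ or $v_2$ within $K$ as long as possible. The walk ends in $E$ after at most $2\,\mathrm{diam}(K)/\ell$ steps. Hence $K$ is covered by at most $(1+2\,\mathrm{diam}(K)/\ell)^2$ sets of the form $E-iv_1-jv_2$.
\end{proof}

\begin{lemma}\label{lem:triples}
Under the assumptions of Theorem \ref{thm:absOrder}, $\EE Y_s=O(\vartheta_t)$ locally uniformly in $s$. Under (H1), even $\EE Y_s=o(\vartheta_t)$.
\end{lemma}

\begin{proof}
By stationarity, $\EE Y_s\le Cr_s^{-d}\,\EE(Z)_3$ with $\lambda=\lambda_s$. In view of \eqref{eq:thetareg} and \eqref{eq:rs}, it suffices to show that $\EE(Z)_3$ is $O(\chi(\lambda))$, and $o(\chi(\lambda))$ under (H1).

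\paragraph{Case (H1).} Put $\delta:=A\log(\lambda)/\lambda$. If two midpoints or two lengths in a triple differ by more than $\delta$, the union of its regions has volume at least $\gamma+c\delta$ by \eqref{eq:Vlower}. By \eqref{eq:Mecke}, these triples contribute at most $C\lambda^{6-cA}e^{-\gamma\lambda}$. This is $o(\chi(\lambda))$ if $A$ is large.

None of the other triples is a triangle, since the midpoints of the sides of a triangle of long edges are at least $1/2$ apart. So one of the three edges has a vertex belonging to neither of the other two. We fix the other two edges, integrate over the one or two new vertices, and drop the factors in \eqref{eq:Mecke} that are due to the region and the compatibility of the third edge. This bounds the contribution by $C(\lambda\delta^d+\lambda^2\delta^{d+1})\EE(Z)_2$, which is $o(\chi(\lambda))$ because $d\ge2$.

\paragraph{Case (H2).} Almost surely, any two edges with $|f|<|g|$ satisfy $V(f,g)\ge a\gamma|f|^d$. For companions this follows from \eqref{eq:pairformula}, and otherwise it follows from $a<1$. So the indicators of the regions counted by $Z$ form an $a\gamma$-separated subset of a fixed compact subset of $L^1(\RR^d)$. Hence $Z\le C$ and $(Z)_3\le C(Z)_2$.

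\paragraph{Case (H3).} Choose $A$ with $72e^{-\gamma A}\le1/2$ and put $\rho:=1+A/\lambda$. Write $Z=Z'+Z''$, where $Z'$ counts the edges of length at most $\rho$. Distinguishing between $Z\le5$ and $Z\ge6$, one checks that
\[
(Z)_3\le3(Z)_2+36(Z')_3+36(Z'')_3.
\]
In the integral \eqref{eq:Mecke} for $\EE(Z'')_3$, divide all vertices by $\rho$. The new pairs are long and compatible, and their midpoints lie in $B^d(0,3R)$. The Jacobian is at most $\rho^{6d}\le2$ for large $\lambda$, while the volume of the union decreases by at least $\gamma A/\lambda$. Thus $\EE(Z'')_3\le2e^{-\gamma A}\EE(Z)_3$. As all moments are finite, we obtain
\[
\EE(Z)_3\le6\,\EE(Z)_2+72\,\EE(Z')_3.
\]
Since $K$ is star-shaped, the region of an edge $f$ counted by $Z'$ contains $m_f+K$ and exceeds it in volume by at most $C/\lambda$. By Lemma \ref{lem:three}, any three such edges can be labelled so that
\[
\vol\big(S_{f_3}\setminus(S_{f_1}\cup S_{f_2})\big)\ge c\|m_{f_3}-m_{f_1}\|^2-C/\lambda.
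\]
We fix $f_1,f_2$ and integrate over $f_3$, which has zero, one, or two new vertices. The shell $\{z:1\le\|z\|\le\rho\}$ has volume at most $C/\lambda$. Therefore
\[
\EE(Z')_3\le C\Big(1+\lambda\cdot\frac1\lambda+\lambda^2\cdot\frac1\lambda\int_{\RR^d}e^{-c\lambda\|z\|^2}\,\dint z\Big)\EE(Z)_2\le C(1+\lambda^{1-d/2})\,\EE(Z)_2.
\]
As $d\ge2$, Lemma \ref{lem:pairs} completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:absUpper} and Theorem \ref{thm:absOrder}}

Put $E_s:=|\PP(T_t\le s)-e^{-\Lambda_s}|$. For $s\ge s_t$, Lemma \ref{lem:pairs} gives $\EE X_s\le C$. Parts (a) and (b) of Theorem \ref{thm:Stein} therefore imply
\begin{equation}\label{eq:upperE}
\DKR(t)\le\EE X_b+C\varepsilon_t,\qquad E_s\le C\min\{1,\Lambda_s^{-2}\}\,\EE X_s+C\varepsilon_t\quad\text{for }s\ge s_t.
\end{equation}
Since distribution functions are monotone and $e^{-\Lambda_{s_t}}=1/t$,
\begin{equation}\label{eq:lefttail}
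E_s\le E_{s_t}+1/t\quad\text{for }s<s_t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:absUpper}]
For large $t$, insert the first bound of Lemma \ref{lem:pairs} into \eqref{eq:upperE} and use \eqref{eq:lefttail}. For bounded $t$, use $\DKR(t)\le2\Lambda_b$ and $\DKol(t)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absOrder}]
The statements about $a$ are contained in Lemma \ref{lem:theta}.

\paragraph{The order.} By \eqref{eq:upperE} and Lemma \ref{lem:pairs}, we have $\DKR(t)\le C\vartheta_t$ and
\begin{equation}\label{eq:Es}
E_s\le C\min\{\Lambda_s,\Lambda_s^{-1}\}\,\vartheta(\lambda_s)+C\varepsilon_t\qquad\text{for }s\ge s_t.
\end{equation}
Write $s_+:=\max\{s,0\}$. From \eqref{eq:thetareg} we get $\vartheta(\lambda_s)\le C(1+\Lambda_s+s_+^2)\vartheta_t$. Together with \eqref{eq:lefttail}, this gives $\DKol(t)\le C\vartheta_t$. Conversely, Theorem \ref{thm:Stein}(c) and Lemmas \ref{lem:pairs} and \ref{lem:triples} give $E_b\ge c\vartheta_t$ for large $t$. Both distances are at least $E_b$.

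\paragraph{Proof of \eqref{eq:expansion}.} Assume (H1). Since $\EE D_fD_gh_0(\Pi)=\PP(|\Pi|=0)$, Theorem \ref{thm:Stein}(d) and Lemmas \ref{lem:pairs} and \ref{lem:triples} yield the expansion locally uniformly in $s$. As $s_t=O(\log\log(t))$, Lemma \ref{lem:theta} now gives $\vartheta(\lambda_s)\le C(1+s_+^2)\vartheta_t$ for all $s\ge s_t$. By \eqref{eq:Es} and \eqref{eq:lefttail},
\[
\lim_{A\to\infty}\limsup_{t\to\infty}\sup_{|s|\ge A}E_s/\vartheta_t=0.
\]
The function $s\mapsto\Lambda_se^{-\Lambda_s}$ tends to $0$ as $|s|\to\infty$ and has maximum $1/e$. This proves \eqref{eq:expansion}.

\paragraph{Proof of \eqref{eq:KRconst}.} Let $\Pi$ be the restriction of $\zeta$ to $W\times[b,\infty)\times\LL^d$, and let $\overline{\mathbf M}$ be its normalised intensity measure. Put $\overline{\mathbf L}:=\mathbf L/\EE X_b$. By Theorem \ref{thm:Stein}(d),
\[
\DKR(t)=\Lambda\vartheta_t\sup_hJ(h)+o(\vartheta_t),\qquad J(h):=\int\EE D_fD_gh(\Pi)\,\overline{\mathbf L}(\dint(f,g)),
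\]
where $h$ ranges over the $1$-Lipschitz functions.

We first show that both marginals of $\overline{\mathbf L}$ tend to $\overline{\mathbf M}$ in total variation. Take independently a uniform point $z\in W$, a standard exponential variable $u-b$, and a couple $(f,g)$ with law $Q_{\lambda_b}/\vartheta(\lambda_b)$. By Lemma \ref{lem:theta} and the proof of Lemma \ref{lem:pairs}, $\overline{\mathbf L}$ is within $o(1)$ in total variation of the law of $(z+r_uf,z+r_ug)$ taken in random order. The first of these pairs has law $\overline{\mathbf M}$. The second has midpoint $z+r_um_g$ and mark $u+\gamma\lambda_u(|g|^d-1)$. Given $g$, the mark is an affine function of $u$, whose coefficients tend to those of the identity in probability by \eqref{eq:conc}. So the conditional law of midpoint and mark tends to that of $(z,u)$ in total variation, in probability. The direction of $g$ has law $\nu$ by rotation invariance, and the claim follows.

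Let $p_n:=e^{-\Lambda}\Lambda^n/n!$ and $p_{-1}:=0$. Let $\Pi_n$ consist of $n$ independent points with law $\overline{\mathbf M}$, and put $d_n:=\EE h(\Pi_{n+1})-\EE h(\Pi_n)\in[-1,1]$. Removing or moving the point $g$ shows that
\[
\EE h(\Pi_n+\delta_f+\delta_g)\le1+\min\{\EE h(\Pi_n+\delta_f),\EE h(\Pi_{n+1}+\delta_f)\}.
\]
Since $|D_fh|\le1$, the convergence of the marginals gives, uniformly in $h$,
\[
J(h)\le1+\sum_{n\ge0}p_n\big(\min\{0,d_{n+1}\}-d_n\big)+o(1)\le1+\sum_{n\ge0}(p_n-p_{n-1})_++o(1)=1+p_{\lfloor\Lambda\rfloor}+o(1).
\]
For the reverse inequality take
\[
h(\omega):=\one\{\text{two points of $\omega$ have midpoints within distance }Rr_b\}-\min\{|\omega|,\lfloor\Lambda\rfloor+1\}.
\]
Moving a point affects only the indicator. Adding a point increases each of the indicator and the minimum by $0$ or $1$. So $h$ is $1$-Lipschitz. For a close couple $(f,g)$, the second difference of the indicator at $\Pi$ equals $1$ with probability $1-o(1)$, because $r_b\to0$. That of the minimum is $-\one\{|\Pi|=\lfloor\Lambda\rfloor\}$. Hence $J(h)\to1+p_{\lfloor\Lambda\rfloor}$.
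\end{proof}

\section{Proofs of Theorems \ref{th:upper}--\ref{th:const}}\label{sec:examples}

Theorem \ref{th:upper} follows from Theorem \ref{thm:absUpper} and Lemma \ref{lem:centroid}. Below we prove Theorem \ref{th:rates} and verify \eqref{eq:conc} in cases (b) and (c). Then every example of class (S2) satisfies (H1) or (H2), while every generalised Gabriel graph satisfies (H3). So Theorems \ref{th:order} and \ref{th:const} follow from Theorem \ref{thm:absOrder}.

For both classes we have the implication
\begin{equation}\label{eq:interior}
\tfrac12\SS^{d-1}\subset\mathrm{int}\,K\quad\Longrightarrow\quad a>0.
\end{equation}
Indeed, a companion $g$ of $f_L$ has a vertex outside $S_{f_L}$. This forces $\|m_g\|+|g|-1\ge c$, and \eqref{eq:Vlower} applies.

\subsection{Sets of class (S1)}

In case (a), the upper bound was noted after \eqref{eq:universal}. For the lower bound, there is an open set of directions $L$ for which both vertices of $f_L=\{x,y\}$ have distance at least $c$ from $K$. Let $g=\{x,v\}$ with $\|v-y\|\le1/\lambda$ and $|g|>1$. For large $\lambda$ the two pairs are compatible. Since $K$ is star-shaped and has finite perimeter $\mathrm{Per}(K)$,
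\[
V(f_L,g)\le\vol(|g|K\setminus K)+\vol((m_g+K)\setminus K)\le\gamma(|g|^d-1)+\mathrm{Per}(K)\|m_g\|\le C/\lambda.
\]
These points $v$ fill a set of volume at least $c\lambda^{-d}$. Hence $\vartheta(\lambda)\ge c\lambda^{-(d-1)}$.

In case (d), only the cube is not covered by \eqref{eq:interior}. By \eqref{eq:Vlower} it suffices to exclude companions $g$ of $f_L=\{x,y\}$ for which $\|m_g\|+|g|-1$ is small. We may assume that $y\notin g$, so that $y\notin S_g$. Then $y$ is near the centre of a facet of $K$, say near $e_1/2$, and lies beyond the corresponding facet of $S_g$. If also $x\notin g$, then $x$ lies beyond the opposite facet. This gives $1>|g|$, a contradiction. If $g=\{x,v\}$, then $v$ is near $y$, and $v\in S_g$ gives $\langle v,e_1\rangle<\langle y,e_1\rangle\le1/2$. Thus $v\in K$, which contradicts compatibility.

\subsection{Sets of class (S2)}

By rotation invariance we may fix $f=\{x,y\}$ with $x=-e_1/2$ and $y=e_1/2$ in \eqref{eq:theta}. The Pacman region with $\theta=\pi$ is a cylinder of radius $1$ with axis $[x,y]$. For $\theta>\pi$ the region is convex and contains this cylinder as well as points of the axis beyond $x$ and $y$. Hence \eqref{eq:interior} applies to it. It also applies to the strong nearest neighbour graph.

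It remains to treat the beta-skeleton graphs, the Pacman graphs with $\theta\le\pi$, and the truncated slab graph. In all these cases $K$ is convex. Put $k:=2/\beta$ for the beta-skeleton graphs, $k:=1$ for the Pacman graphs with $\theta<\pi$, and $k:=0$ in the two other cases.

\begin{lemma}\label{lem:shape}
Near $y$, the set $K$ coincides with $\{z:\langle z-y,e_1\rangle\le-\frac k2\|z-y\|^2\}$. Except for the Gabriel graph, $S_g=S_f$ implies $g=f$.
\end{lemma}

\begin{proof}
The first claim needs an argument only for the Pacman graphs with $\theta<\pi$. Near $y$, the sector with apex $x$ coincides with $B^d(x,1)$. For unit vectors $n$ near $e_1$, the function $\langle\cdot,n\rangle$ attains its maximum over the other sector at the apex $y$. So $K\subset\{z:\langle z-x,n\rangle\le1\}$ for all these $n$, and $K$ coincides with $B^d(x,1)$ near $y$.

For the second claim we recover $f$ from $K$ in a way that commutes with similarities. Consider first $\beta>1$, the truncated slab, and $2\pi/3\le\theta\le\pi$. Here $K$ lies between a beta-skeleton region with parameter larger than $1$ and the slab $|\langle z,e_1\rangle|\le1/2$. So $x$ and $y$ are the only boundary points nearest to the centre. For $\theta<2\pi/3$, the set $K$ is the intersection of $B^d(x,1)\cap B^d(y,1)$ with the cylinder of radius $\sin(\theta/2)$ about the axis. Then $x$ and $y$ are the centres of the only spheres that contain an open part of $\partial K$.
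\end{proof}

\paragraph{Localisation.} If $|g|\ge1$ and $V(f,g)=0$, then $S_g=S_f$. Fix a small neighbourhood of $f$. Except for the Gabriel graph, Lemma \ref{lem:shape} and compactness show that $V(f,g)\ge c$ for all companions outside this neighbourhood. They contribute $O(\lambda^2e^{-c\lambda})$ to $\vartheta(\lambda)$.

For the Gabriel graph, the same is true of the companions sharing a vertex with $f$, by \eqref{eq:Vlower}. If there is no common vertex, then $x,y\notin S_g$ and $|g|>1$ mean that
\[
0<\tfrac14(|g|^2-1)<\|m_g\|^2-|\langle m_g,e_1\rangle|.
\]
By \eqref{eq:Vlower}, the second term in \eqref{eq:theta} is therefore at most
\begin{equation}\label{eq:Gabriel}
C\lambda^2\int_{\RR^d}\one\{|\langle z,e_1\rangle|\le\|z\|^2\}\,\|z\|^2e^{-c\lambda\|z\|}\,\dint z\le C\lambda^2\int_0^\infty\ell^{d+2}e^{-c\lambda\ell}\,\dint\ell\le C\lambda^{-(d+1)}.
\end{equation}

\paragraph{Compatibility near $f$.} Write a pair near $f$ as $g=\{x+\bar p,y+\bar q\}$, where $\bar p=p-p_0e_1$ and $\bar q=q+q_0e_1$ with $p,q\in e_1^\perp$. By Lemma \ref{lem:shape}, near the vertex $v=y+\bar q$ the region $S_g$ is given by $\langle z-v,e_1+\bar q-\bar p\rangle\le-\frac k2\|z-v\|^2$. Hence the two conditions $v\notin S_f$ and $y\notin S_g$ are equivalent to
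\begin{equation}\label{eq:q0}
-\tfrac k2\|\bar q\|^2<q_0<(\tfrac k2-1)\|\bar q\|^2+\langle\bar p,\bar q\rangle.
\end{equation}
At the other end we obtain in the same way
\begin{equation}\label{eq:p0}
-\tfrac k2\|\bar p\|^2<p_0<(\tfrac k2-1)\|\bar p\|^2+\langle\bar p,\bar q\rangle,
\end{equation}
and $|g|>1$ reads
\begin{equation}\label{eq:longer}
2(p_0+q_0)+\|\bar q-\bar p\|^2>0.
\end{equation}
If $x$ is a common vertex, we put $\bar p=0$ and omit \eqref{eq:p0}. The case of a common vertex $y$ is symmetric.

For $k\le1$, inequality \eqref{eq:q0} has no solution with $\bar p=0$. So no companion near $f$ shares a vertex with $f$. For $k=0$, adding \eqref{eq:q0} and \eqref{eq:p0} gives $0<-\|\bar p-\bar q\|^2$, so there are no companions near $f$ at all. Thus $a>0$ if $k=0$, which finishes the proof of (d). From now on $k>0$.

\paragraph{The excess volume.} In a small neighbourhood of $f$, the conditions above imply
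\begin{equation}\label{eq:second}
|p_0|+|q_0|\le C(\|p\|^2+\|q\|^2).
\end{equation}
Hence $S_g$ is the image of $K$ under a similarity of the form $\mathrm{id}+w_{p,q}+O(\|p\|^2+\|q\|^2)$, where
\[
w_{p,q}(z):=\tfrac12(p+q)+\langle z,e_1\rangle(q-p)-\langle z,q-p\rangle e_1.
\]
Let $n(z)$ be the outer unit normal of $K$, defined for almost all $z\in\partial K$. For a small affine map $w$, the radial function of $(\mathrm{id}+w)K$ in the direction of such a point $z$ equals
\[
\|z\|\Big(1+\frac{\langle w(z),n(z)\rangle}{\langle z,n(z)\rangle}+o(\|w\|)\Big).
\]
It differs from $\|z\|$ by $O(\|w\|)$ uniformly in $z$. Polar coordinates and dominated convergence thus give
\begin{equation}\label{eq:Phi}
V(f,g)=\Phi(p,q)+o(\|p\|+\|q\|),\qquad\Phi(p,q):=\int_{\partial K}\langle w_{p,q}(z),n(z)\rangle_+\,\mathcal H^{d-1}(\dint z),
\end{equation}
where $\mathcal H^{d-1}$ is surface measure.

On the spherical part of $\partial K$ around $y$ we have $z=y+(n(z)-e_1)/k$. Since the linear part of $w_{p,q}$ is skew-symmetric, the integrand there equals $k^{-1}\langle p+(k-1)q,n(z)\rangle_+$. Around $x$ the roles of $p$ and $q$ are exchanged. Hence $\Phi(0,q)\ge c\|q\|$, and $\Phi(p,q)\ge c(\|p\|+\|q\|)$ if $k\ne2$. For the beta-skeleton graphs the two spherical parts make up all of $\partial K$, and each has a projection of volume $\gamma'/2$ along any direction in $e_1^\perp$. In this case
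\begin{equation}\label{eq:Phibeta}
\Phi(p,q)=\frac{\gamma'}{2k}\big(\|p+(k-1)q\|+\|q+(k-1)p\|\big).
\end{equation}

\paragraph{Passing to the limit.} In \eqref{eq:theta}, replace $(p,q,p_0,q_0)$ by $(p/\lambda,q/\lambda,p_0/\lambda^2,q_0/\lambda^2)$. We leave out the second term for the Gabriel graph, which is covered by \eqref{eq:Gabriel}. The new integrands vanish unless \eqref{eq:second} holds, and they are at most $e^{-c(\|p\|+\|q\|)}$ by \eqref{eq:Phi}. So dominated convergence applies.

In the limit, \eqref{eq:q0} confines $q_0$ to an interval of length $(\langle p,q\rangle+(k-1)\|q\|^2)_+$ with centre $\frac12(\langle p,q\rangle-\|q\|^2)$, and \eqref{eq:p0} acts analogously on $p_0$. The two centres add up to $-\frac12\|p-q\|^2$. Therefore \eqref{eq:longer} selects exactly half of the resulting rectangle, or half of the interval if $\bar p=0$. In the first term of \eqref{eq:theta} there are two choices of the common vertex, and in the second each pair occurs in two orders. It follows that the first term is $(I_1+o(1))\lambda^{-d}$ with
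\[
I_1:=(k-1)_+\int_{e_1^\perp}\|q\|^2e^{-\Phi(0,q)}\,\dint q.
\]
For $k<2$ the second term is $(I_2+o(1))\lambda^{-2d}$ with
\begin{equation}\label{eq:I2}
I_2:=\frac12\int_{e_1^\perp}\int_{e_1^\perp}\big(\langle p,q\rangle+(k-1)\|p\|^2\big)_+\big(\langle p,q\rangle+(k-1)\|q\|^2\big)_+e^{-\Phi(p,q)}\,\dint p\,\dint q.
\end{equation}

In case (b) we have $1<k\le2$, so the first term dominates. By \eqref{eq:Phibeta}, $\Phi(0,q)=\gamma'\|q\|/2$, and hence $I_1=(k-1)(d-1)\kappa_{d-1}\,d!\,(2/\gamma')^{d+1}$. In case (c) we have $0<k\le1$, so the first term is exponentially small. The integrand in \eqref{eq:I2} is positive near any point with $p=q\ne0$, whence $I_2>0$. For the planar relative neighbourhood graph, for instance, $I_2=(\int_0^\infty p^2e^{-p/2}\,\dint p)^2=256$ and $\gamma=2\pi/3-\sqrt3/2$.

Putting $\lambda=\gamma^{-1}\log(t)$ proves (b) and (c). The same domination shows that $\lambda^2(|g|-1)$ is tight under $Q_\lambda/\vartheta(\lambda)$, which gives \eqref{eq:conc}. This completes the proofs of Theorems \ref{th:upper}--\ref{th:const}.\qed

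\medskip
We close with a case in which the minimisation defining $a$ can be carried out.

\begin{proposition}\label{prop:SNN}
For the strong nearest neighbour graph, $a=v_d/\gamma-1$. Here $v_2=5\pi/3+3\sqrt3/2$, and for $d\ge3$, $v_d$ is the volume of the union of the unit balls centred at the vertices of a regular tetrahedron of edge length $1$.
\end{proposition}

\begin{proof}
A companion $g$ cannot share a vertex with $f$, since the other vertex of $f$ would then lie in $S_g$. Compatibility therefore means that the four distances between a vertex of $f$ and a vertex of $g$ exceed $|g|>1$. So $\gamma+V(f,g)$ is at least the volume of the union of four unit balls whose centres have mutual distances at least $1$. By Bezdek and Connelly \cite[Corollary 4]{BC}, the volume of a union of at most $d+3$ balls in $\RR^d$ does not increase if the centres are rearranged so that none of their distances increases. For $d\ge3$ this gives $\gamma+V(f,g)\ge v_d$.

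For $d=2$ we split the four centres into two pairs whose lengths satisfy $\ell_1^2+\ell_2^2\ge4$. If one centre lies in the convex hull of the others, two of the others subtend an angle of at least $2\pi/3$ at it. They are at least $\sqrt3$ apart and can serve as the first pair. Otherwise the centres form a convex quadrilateral, which has adjacent angles with $\varphi_1+\varphi_2\ge\pi$. The diagonals opposite them satisfy $\ell_i^2\ge2-2\cos\varphi_i$, and we take these. Thus the six distances dominate those of a rhombus with unit sides and diagonals at least $1$. Let $\varphi\in[\pi/3,\pi/2]$ be its smaller angle. The union of the unit discs about its vertices is tiled by the rhombus, four equilateral triangles, and four sectors of total angle $10\pi/3$. Its area is $\sin\varphi+\sqrt3+5\pi/3\ge v_2$, with equality for $\varphi=\pi/3$.

Hence $a\ge v_d/\gamma-1$ in all dimensions, and so $v_d<2\gamma$ by Lemma \ref{lem:theta}. Conversely, let $f,g$ be opposite sides of the extremal tetrahedron or rhombus. Its six or five unit distances can be varied independently. Every neighbourhood of it therefore contains a non-empty open set of companions, and equality follows from the continuity of $V$.
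\end{proof}

\end{document}
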